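\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{bm,hyperref}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\V}{\mathcal V}
\newcommand{\vh}{\hat{\bm v}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Covariant Radiation Friction Force on an Accelerated Charge\\ in a Dispersive Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the covariant radiation friction force on an accelerated charge in a homogeneous, dispersive and absorbing dielectric, both below and above the Cherenkov threshold. The force is the sum of the Lorentz-Abraham-Dirac force, Fermi's stopping force, and a convergent, cutoff-independent integral over the past trajectory. For slowly varying velocity we evaluate it in closed form through second order, with an estimate of the remainder, and obtain the in-medium replacement of the Larmor and Schott terms. Above threshold the local terms of every order are fixed by one function, the imaginary frequency of the density effect, and hence by the stopping power for uniform motion. A nonlocal force of the same order as the Larmor term appears when the charge meets its own low-frequency field.
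\end{abstract}

\maketitle

\section{Introduction}
A charge in a dielectric radiates when it accelerates, and also when it outruns light in the medium~\cite{FT}. Price, Formanek and Rafelski~\cite{PFR} recently expressed the recoil from the second process as a covariant Cherenkov radiation friction (CRF) force. Their result holds for uniform motion in a transparent medium. They leave open both absorption and the force on a charge that is superluminal and accelerated. We solve these two problems together.

Much is known about the energy loss. Fermi~\cite{Fermi} treated uniform motion with absorption, and his result is usually evaluated at imaginary frequency~\cite{Sternheimer,LL}. Spectra have been derived for circular motion~\cite{STE}, for accelerated superluminal motion~\cite{Lynch}, and for charges scattered in absorbing media~\cite{Bluhm,Grichine}. Recent work adds fluctuations~\cite{Lin} and chiral media~\cite{Urrutia}. Closest to our subject, Ginzburg and Eidman~\cite{Ginzburg} wrote the in-medium reaction force as an integral over field modes and applied it to a superluminal oscillator, and Tsytovich~\cite{Tsytovich} studied the renormalization of mass by a medium. To our knowledge, a closed in-medium counterpart of the Lorentz-Abraham-Dirac (LAD) force~\cite{Dirac} that holds above threshold has not been given. It is our key result, \req{eq:f2}.

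We set $c=\varepsilon_0=\mu_0=1$, use the metric $\mathrm{diag}(1,-1,-1,-1)$, and write $\kappa=q^2/4\pi$ for a charge $q$. The four-velocities $u^\mu$ of the particle and $\eta^\mu$ of the medium define
\begin{equation}
\Gamma=u\cdot\eta\,,\quad \V=\sqrt{1-\Gamma^{-2}}\,,\quad v^\mu=\frac{u^\mu}{\Gamma}-\eta^\mu\,.
\end{equation}
Boldface denotes four-vectors orthogonal to $\eta^\mu$, with $\bm a\cdot\bm b=-a_\mu b^\mu$. They are ordinary three-vectors in the medium rest frame. The worldline is $z^\mu=t\eta^\mu+\bm z(t)$, a dot means $d/dt=\Gamma^{-1}d/d\tau$, and $\dot{\bm z}=\bm v=\V\vh$. All equations in this notation are therefore frame independent.

The medium is isotropic and nonmagnetic. Its permittivity is an arbitrary finite sum of damped oscillators,
\begin{equation}\label{eq:eps}
\varepsilon(p)=n^2(p)=1+\sum_j\frac{\omega_{pj}^2}{p^2+\gamma_jp+\omega_j^2}\,,
\end{equation}
where $p=-ik\cdot\eta$ and $\omega_{pj},\omega_j,\gamma_j>0$. We put $\omega_p^2=\sum_j\omega_{pj}^2$ and $n_0=n(0)$. We call the motion superluminal, or above threshold, if $n_0\V>1$, and subluminal if $n_0\V<1$.

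Section~\ref{sec:summary} states the results. Section~\ref{sec:medium} collects the required properties of the medium, Section~\ref{sec:field} gives the field of the charge, and Section~\ref{sec:force} derives the force. Appendices~\ref{app:contours}--\ref{app:remainder} contain the estimates and the algebra.

\section{Summary of results}\label{sec:summary}
We write the four-force in terms of a vector $\bm f$ as
\begin{equation}\label{eq:four}
\mathcal F^\mu=(f^\mu\eta^\nu-\eta^\mu f^\nu)u_\nu\,.
\end{equation}
Each contribution to $\bm f$ then satisfies $\mathcal F\cdot u=0$ separately.

The retarded field is the vacuum field plus a field induced by the medium. For the vacuum part we adopt Dirac's renormalized result
$\mathcal F^\mu_{\rm LAD}=\frac23\kappa(da^\mu/d\tau+a^2u^\mu)$, where $a^\mu=du^\mu/d\tau$. The induced part diverges logarithmically at the charge. Following Fermi, we introduce a minimal impact parameter $b$. We average the induced field over the circle of radius $b$ around the charge in the plane orthogonal to $u^\mu$ and $\eta^\mu$, and drop terms that vanish as $b\to0$. These two prescriptions define the force.

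\emph{Arbitrary motion.} At the present time $t$, and for a delay $s>0$, let
\begin{equation}
\bm R=R\bm N=\bm z(t)-\bm z(t-s)\,,\quad \bm v'=\bm v(t-s)\,,
\end{equation}
with $|\bm N|=1$. Assume that the trajectory is smooth, that its speed has always been below some $\V_+<1$, and that its present speed is nonzero. Assume also that the charge is not crossing its own track: $\inf_{s\ge s_0}R>0$ for every $s_0>0$. Then
\begin{equation}\label{eq:exact}
\bm f=\bm f_{\rm LAD}-S\vh+\kappa\int_0^\infty ds\,[\bm K(s)-\bm K_0(s)]\,.
\end{equation}
The kernel $\bm K$ is given in \req{eq:K}, and $\bm K_0$ is its value for uniform motion with the present velocity. The integral converges absolutely and does not contain $b$. The cutoff enters only Fermi's stopping power
\begin{equation}\label{eq:S}
\begin{split}
S=\frac{\kappa}{\V^2}\lim_{\Lambda\to\infty}\bigg\{&\omega_p^2\left[\ln\frac{2\Gamma\V}{e^{\gamma_E}b\Lambda}-\frac{\V^2}{2}\right]+\frac{\ell^2}{2\Gamma^2}\\
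&+\int_\ell^\Lambda dp\,p\left(1-\frac1\varepsilon\right)\bigg\}\,.
\end{split}
\end{equation}
Here $\gamma_E$ is Euler's constant, and $\ell(\V)$ is Sternheimer's frequency~\cite{Sternheimer}. Above threshold it is the positive root of
\begin{equation}\label{eq:ell}
n(\ell)\V=1\,,
\end{equation}
and otherwise $\ell=0$.

\emph{Slowly varying motion.} Let $\bm z(t)=T\bm Z(t/T)$, where $\bm Z$ is a fixed trajectory that satisfies the assumptions above at $t=0$, and let $n_0\V\neq1$. Suppose that
\begin{equation}\label{eq:roots}
n_0R(s)=s
\end{equation}
has at most finitely many positive roots $s_i$, all simple, and that $n_0R/s$ stays away from $1$ as $s\to\infty$. Then at $t=0$, as $T\to\infty$, \req{eq:exact} becomes
\begin{equation}\label{eq:expansion}
\bm f=-S\vh+\bm f_1+\bm f_2+\bm f_{\rm echo}+O(T^{-3})\,.
\end{equation}

The term of order $T^{-1}$ derives from a Lagrangian $L$, even in the presence of absorption and Cherenkov emission:
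\begin{equation}\label{eq:f1}
\bm f_1=-\frac{d}{dt}\frac{\partial L}{\partial\bm v}\,,\quad
L=\frac{\kappa}{\V}\int_\V^1d\V'\,\V'\ell(\V')\,.
\end{equation}

To state the local term of order $T^{-2}$, we decompose
\begin{equation}
\dot{\bm v}=\V(A\vh+\bm U)\,,\quad \ddot{\bm v}=\V(J\vh+\bm W)\,,
\end{equation}
with $\bm U$ and $\bm W$ orthogonal to $\vh$. We define
\begin{equation}\label{eq:psi}
(\psi,\sigma)=
\begin{cases}
\left(\ln\dfrac{\ell(\V)}{\omega_p\Gamma\V}\,,\ 1\right), & n_0\V>1,\\[10pt]
\left(\ln\dfrac{1}{\Gamma(1-n_0\V)}\,,\ 1-\dfrac1{n_0^2}\right), & n_0\V<1,
\end{cases}
\end{equation}
and, with $D=\V\,d/d\V$,
\begin{equation}\label{eq:psik}
\psi_1=D\psi\,,\ \ \psi_2=(D+1)\psi_1\,,\ \ \psi_3=(D+2)\psi_2\,.
\end{equation}
The complete local second-order force, including the vacuum contribution, is
\begin{equation}\label{eq:f2}
\begin{split}
\frac{\bm f_2}{\kappa}={}&\left[\frac{\psi_2}{3}J+\frac{\psi_3-3\psi_2}{4}A^2\right]\vh+\frac{2\psi_1}{3}\bm W\\
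&+(\psi_2-2\psi_1)A\bm U+\frac{\sigma}{\V^2}\bm C_0\,,
\end{split}
\end{equation}
where
\begin{equation}\label{eq:C0}
\bm C_0=\left(\frac J3-\frac{3A^2}{4}+\frac{3U^2}{8}\right)\vh-\frac{\bm W}{6}+\frac{3A\bm U}{4}\,.
\end{equation}
In vacuum $\sigma=0$ and $\psi=\operatorname{artanh}\V$ is the rapidity, and \req{eq:f2} is then exactly the LAD force.

The echo force is also of order $T^{-2}$. It is the Lorentz force of the Li\'enard-Wiechert fields that leave the points $s_i$ with speed $1/n_0$:
\begin{equation}\label{eq:echo}
\begin{split}
\bm f_{\rm echo}&=q\sum_i\left[\bm E+n_0\bm v\times(\bm N\times\bm E)\right]_{s=s_i},\\
q\bm E&=\kappa\,\frac{(n_0^{-2}-|\bm v'|^2)\bm Y+\bm R\times(\bm Y\times\dot{\bm v}')}{R^2\,|\bm N\cdot\bm Y|^3}\,,
\end{split}
\end{equation}
with $\bm Y=\bm N-n_0\bm v'$. It is absent if the charge has always been subluminal, or has always been superluminal along one straight line. When \req{eq:roots} has no roots, the expansion continues to all orders with the local terms of \req{eq:fk}.

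\emph{Consequences.} Above threshold, $\bm f_1$, $\bm f_2$ and all higher local terms depend on the medium only through the function $\ell(\V)$. Differentiating \req{eq:S} at fixed $b$ gives
\begin{equation}\label{eq:inversion}
\ell^2=\omega_p^2\left(\frac1{\V^2}+\Gamma^2\V^2\right)-\frac{1}{\kappa\V}\frac{\partial(\V^2S)}{\partial\V}\,.
\end{equation}
The plasma frequency and the stopping power for uniform motion thus determine the entire local response to acceleration.

The work done by $\bm f_1$ is a total derivative. Using $\dot\V=\V A$ and $\ddot\V=\V(J+U^2)$, the work done by $\bm f_2$ separates into a Schott term and a loss:
\begin{align}
\bm f_2\cdot\bm v&=\frac{d}{dt}\left[\frac\kappa3\left(\psi_2+\frac{\sigma}{\V^2}\right)\dot\V\right]-P_2\,,\\
\frac{P_2}{\kappa\V}&=\frac{\psi_2+\psi_3+\sigma\V^{-2}}{12}A^2+\frac{8\psi_2-\sigma\V^{-2}}{24}U^2\,.\label{eq:P2}
\end{align}
Equation~(\ref{eq:P2}) is the in-medium Larmor-Li\'enard formula. It is a correction to the leading loss $S\V$ and need not be positive.

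As an example, take one resonance and $x_0=n_0\V>1$, and let $\gamma_1\to0$ in the coefficients. Then $\ell^2=\omega_p^2\Gamma^2\V^2-\omega_1^2=\omega_1^2\Gamma^2(x_0^2-1)$, and \req{eq:S} becomes
\begin{equation}\label{eq:FT}
\begin{split}
S={}&\frac{\kappa}{\V^2}\left[\omega_p^2\ln\frac{2\V}{e^{\gamma_E}b\,\omega_p}-\frac{\omega_1^2}{2\Gamma^2}\right]\\
={}&\kappa\int_0^{\omega_1}d\omega\,\omega\left[1-\frac{1}{n^2(-i\omega)\V^2}\right]\\
&+\frac{\kappa\omega_p^2}{\V^2}\ln\frac{2\V}{e^{\gamma_E}b\,n_0\omega_1}\,.
\end{split}
\end{equation}
The integral is the Frank-Tamm loss. Inserted into \req{eq:four}, it gives the CRF force of Ref.~\cite{PFR}. The last term is the loss to longitudinal oscillations, which does not reach the radiation zone. The second-order coefficients are
\begin{equation}\label{eq:example}
\begin{gathered}
\psi_1=\frac{1}{x_0^2-1}\,,\quad \psi_2=-\frac{x_0^2+1}{(x_0^2-1)^2}\,,\\
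\psi_3=\frac{2(3x_0^2+1)}{(x_0^2-1)^3}\,.
\end{gathered}
\end{equation}
The factors $\Gamma^2$, $\Gamma^4$ and $\Gamma^6$ of the LAD force have cancelled completely. Since $\psi_2<0$, gentle bending of the trajectory \emph{reduces} the local energy loss in this medium. Adding the vacuum Larmor loss to the Cherenkov loss would give the wrong sign for this correction.

For any medium of the form (\ref{eq:eps}), $\ell\simeq\omega_p\Gamma$ and $L\simeq\kappa\omega_p/\Gamma$ at large $\Gamma$. This is a mass shift $-\kappa\omega_p$. For an electron in water ($\hbar\omega_p\approx21.5$~eV) it is about $-0.16$~eV.

\section{Properties of the constitutive relation}\label{sec:medium}
The denominators in \req{eq:eps} have imaginary part $(2\re p+\gamma_j)\im p$. In the closed right half-plane they do not vanish, and $\im\varepsilon$ has the sign opposite to $\im p$. Thus $\varepsilon$ is real there only on the real axis, where it falls from $n_0^2$ to $1$ with negative derivative. Three facts follow.

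(i) The principal root $n=\sqrt\varepsilon$ is analytic and nonzero outside a compact set $\Sigma$ in the open left half-plane. At infinity,
\begin{equation}\label{eq:ninf}
n=1+\frac{\omega_p^2}{2p^2}+O(p^{-3})\,.
\end{equation}

(ii) For $\re p>0$ we have $\re(pn)>0$, because the arguments of $p$ and $n$ lie in $(-\pi/2,\pi/2)$ and have opposite signs. On the imaginary axis $p=i\omega$, the function $-\im n/\omega$ is continuous and positive, including at $\omega=0$. On any bounded segment, therefore,
\begin{equation}\label{eq:absorb}
\re(pn)=-\omega\im n\ge c\,\omega^2\,.
\end{equation}
Here and below $c$ denotes a positive constant that may change from line to line.

(iii) In the closed right half-plane, $n\V=1$ has no root if $n_0\V<1$. If $n_0\V>1$ it has exactly one, the simple real root $\ell$.

We abbreviate
\begin{equation}
\oint_p\equiv\oint_{\mathcal C}\frac{dp}{2\pi i}\,,
\end{equation}
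where $\mathcal C$ encircles $\Sigma$ counterclockwise. For an integrand analytic outside $\Sigma$, this is the coefficient of $1/p$ in its expansion at infinity. In particular,
\begin{equation}\label{eq:zero}
\oint_pn^{k}=0\,,\quad \oint_pp\,n^{k}=\frac k2\,\omega_p^2
\end{equation}
for every integer $k$.

\section{Field of an accelerated particle in the medium}\label{sec:field}
In the gauge $\nabla\cdot\bm{\mathcal A}+p\varepsilon\phi=0$, Maxwell's equations for the potential $\mathcal A^\mu=\phi\eta^\mu+\bm{\mathcal A}$ read
\begin{equation}
\begin{gathered}
(p^2n^2-\nabla^2)\mathcal A^\mu=P_n^{\mu\nu}j_\nu\,,\\
P_n^{\mu\nu}=g^{\mu\nu}-(1-n^{-2})\eta^\mu\eta^\nu\,.
\end{gathered}
\end{equation}
By (ii), the retarded propagator is the inverse Laplace transform of $P_n^{\mu\nu}e^{-pnR}/4\pi R$, as in Refs.~\cite{STE,PFR}.

We factor out the delay $e^{-pR}$. The function $P_n^{\mu\nu}e^{-p(n-1)R}-g^{\mu\nu}$ is analytic outside $\Sigma$ and is $O(1/p)$. By Jordan's lemma, its inversion contour closes to the right for $s<R$ and to the left for $s>R$. This is the device used in Sommerfeld's theory of precursors~\cite{Brillouin}. It gives
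\begin{equation}\label{eq:potential}
\begin{split}
\mathcal A^\mu=\frac{q}{4\pi}\int d\tau'\,\frac{u_\nu(\tau')}{R}\Big[&g^{\mu\nu}\delta(s-R)\\
+\Theta(s-R)&\oint_pP_n^{\mu\nu}e^{p(s-nR)}\Big]\,,
\end{split}
\end{equation}
where $s$ and $R$ are measured from $z(\tau')$ to the field point. The first term is the vacuum potential. The second is the induced potential, a tail inside the light cone like that in curved spacetime~\cite{DeWitt}.

Explicitly, the induced potentials are $\phi=(q/4\pi)\int ds\,\Theta\,G_e$ and $\bm{\mathcal A}=(q/4\pi)\int ds\,\Theta\,G_m\bm v'$, with
\begin{equation}
G_e=\oint_p\frac{e^{p(s-nR)}}{n^2R}\,,\quad G_m=\oint_p\frac{e^{p(s-nR)}}{R}\,.
\end{equation}
The interior of the cone contributes $\kappa\int ds\,\bm K$ to the Lorentz force $q(\bm E+\bm v\times\bm B)$, where
\begin{equation}\label{eq:KG}
\begin{split}
\bm K={}&-\bm N\partial_RG_e-\bm v'\partial_sG_m\\
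&+[(\bm v\cdot\bm v')\bm N-(\bm v\cdot\bm N)\bm v']\,\partial_RG_m\,.
\end{split}
\end{equation}
Carrying out the derivatives yields
\begin{equation}\label{eq:K}
\begin{split}
\bm K=\oint_p&\frac{e^{p(s-nR)}}{R}\bigg\{-p\bm v'+\left(pn+\frac1R\right)\\
&\times\left[\left(\frac1{n^2}-\bm v\cdot\bm v'\right)\bm N+(\bm v\cdot\bm N)\bm v'\right]\bigg\}\,.
\end{split}
\end{equation}

Both $RG_e$ and $RG_m$ are entire functions of $(s,R)$. At $R=0$ the second vanishes, and the first equals
\begin{equation}
h(s)=\oint_p\frac{e^{ps}}{\varepsilon}=-\omega_p^2s+O(s^2)\,.
\end{equation}
Hence $G_m$ and $G_e-h/R$ are entire, and for bounded $s$ and $R$
\begin{equation}\label{eq:short}
\bm K=h(s)\frac{\bm R}{R^3}+O(1)\,.
\end{equation}
On the worldline $\bm R=\bm vs+O(s^2)$, so $\bm K=-\omega_p^2\vh/(\V^2s)+O(1)$. The singularity does not involve the acceleration, and $\bm K-\bm K_0$ is bounded as $s\to0$. Both kernels are $O(s^{-2})$ at large $s$ (Appendix~\ref{app:contours}). The integral in \req{eq:exact} is therefore absolutely convergent.

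\section{Covariant form of the radiation friction force}\label{sec:force}
Appendix~\ref{app:ring} shows that the induced force, averaged over the circle, is
\begin{equation}\label{eq:ring}
\begin{split}
\frac{\langle\bm f_{\rm ind}\rangle}{\kappa}={}&-\frac{\omega_p^2\vh}{\V^2}\left[\ln\frac{2\V s_0}{b\Gamma(1+\V)}-1+\V\right]\\
&+\int_{s_0}^\infty ds\,\bm K+O(s_0)+o(1)\,,
\end{split}
\end{equation}
where $b\to0$ is taken at fixed small $s_0$. To obtain \req{eq:exact}, it remains to integrate $\bm K_0$ and let $s_0\to0$.

Define
\begin{equation}
x=n(p)\V\,,\quad \Delta=x-1\,,\quad \lambda=p\Delta\,.
\end{equation}
For uniform motion the exponential in \req{eq:K} is $e^{-\lambda s}$. The calculation rests on the following fact, proved in Appendix~\ref{app:contours}. For $n_0\V\ne1$, the contour $\mathcal C$ can be chosen so that $\re\lambda>0$ on all of $\mathcal C$, and so that the only zero of $\lambda$ outside $\mathcal C$ is $p=\ell$. This includes the subluminal case $\ell=0$. We may thus integrate over $s$ first, and then expand $\mathcal C$ to infinity.

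Some of the $s$ integrals produce $\ln\lambda$. Since $\lambda$ does not wind around zero on $\mathcal C$, this logarithm continues analytically to the exterior of $\mathcal C$ cut along $[\ell,\infty)$. On a large circle $p=\Lambda e^{i\theta}$, $0<\theta<2\pi$, it equals
\begin{equation}
\ln[(1-\V)\Lambda]+i(\theta-\pi)-\frac{\V\omega_p^2}{2(1-\V)p^2}+O(p^{-3})\,.
\end{equation}
Its imaginary part is $-\pi$ above the cut and $+\pi$ below. Let $F=F_1p+F_0+F_{-1}/p+O(p^{-2})$ be analytic outside $\Sigma$. The circle and the cut then give
\begin{equation}\label{eq:log}
\begin{split}
\oint_pF\ln\lambda={}&\lim_{\Lambda\to\infty}\bigg\{\frac{F_1\Lambda^2}{2}+F_0\Lambda-\int_\ell^\Lambda F\,dp\\
&+F_{-1}\ln[(1-\V)\Lambda]\bigg\}-\frac{F_1\V\omega_p^2}{2(1-\V)}\,.
\end{split}
\end{equation}

\subsection{Uniform motion}
Setting $\bm R=\bm vs$ and $\bm v'=\bm v$ in \req{eq:K} gives
\begin{equation}
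\bm K_0=\vh\oint_pe^{-\lambda s}\left(\frac{1}{x^2s^2}-\frac{\lambda}{xs}\right).
\end{equation}
We integrate from $s_0$ to infinity. The term $1/(x^2s_0)$ drops out by \req{eq:zero}, and up to $O(s_0)$
\begin{equation}
\int_{s_0}^\infty ds\,\bm K_0=\vh\oint_p\left[F\,(\ln\lambda s_0+\gamma_E)-\frac{\lambda}{x^2}\right],
\end{equation}
where $F=p(1-x^{-2})$ is the Frank-Tamm factor. It has $F_1=-(\Gamma\V)^{-2}$, $F_0=0$ and $F_{-1}=\omega_p^2/\V^2$. Equations~(\ref{eq:zero}) and (\ref{eq:log}) give
\begin{align}
\V^2\oint_p\frac{\lambda}{x^2}={}&\omega_p^2\left(1-\frac\V2\right),\\
\V^2\oint_pF\ln\lambda={}&\omega_p^2\left\{\ln[(1-\V)\Lambda]+\frac{\V(1+\V)}{2}\right\}\nonumber\\
&-\frac{\ell^2}{2\Gamma^2}-\int_\ell^\Lambda dp\,p\left(1-\frac1\varepsilon\right),
\end{align}
with $\Lambda\to\infty$. When these are combined with the first line of \req{eq:ring}, $\ln s_0$ cancels and the sum is $-S\vh/\kappa$. This proves Eqs.~(\ref{eq:exact}) and (\ref{eq:S}) for $n_0\V\ne1$. The threshold case follows by continuity, since the bound $\bm K_0=O(s^{-2})$ is uniform in $\V$ near $1/n_0$.

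\subsection{First order}
We now expand $\bm K$ in time derivatives of the velocity. Appendix~\ref{app:kernel} contains the algebra, and Appendix~\ref{app:remainder} bounds the remainder and derives the echo term. At first order,
\begin{equation}\label{eq:f1int}
\begin{split}
\frac{\bm f_1}{\kappa}={}&A\vh\oint_p\left[\frac1{x\Delta}-\frac{\ln\lambda}{x^2}\right]\\
&+\frac{\bm U}{2}\oint_p\left[\left(1+\frac1{x^2}\right)\ln\lambda-\frac{\Delta}{x}\right].
\end{split}
\end{equation}
With $Q=\int_\ell^\infty dp\,(1-1/\varepsilon)$, \req{eq:log} gives
\begin{equation}
\oint_p\ln\lambda=\ell\,,\quad \oint_p\frac{\ln\lambda}{x^2}=\frac{\ell+Q}{\V^2}\,.
\end{equation}
The integral of $\Delta/x$ vanishes by \req{eq:zero}. The integral of $1/(x\Delta)$ is zero below threshold. Above threshold it is minus the residue at $\ell$, which is $-1/[\V n'(\ell)]$. In both cases it equals $\V\ell'$, where $\ell'=d\ell/d\V$. Therefore
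\begin{equation}\label{eq:f1explicit}
\frac{\bm f_1}{\kappa}=\left(\V\ell'-\frac{\ell+Q}{\V^2}\right)A\vh+\frac12\left(\ell+\frac{\ell+Q}{\V^2}\right)\bm U\,.
\end{equation}

Equation~(\ref{eq:ell}) implies $(\ell+Q)'=\V^2\ell'$. It follows that \req{eq:f1explicit} is $\bm f_1=-L''\V A\vh-L'\bm U=-d(L'\vh)/dt$, with
\begin{equation}
L=\frac{\kappa}{2\V}\left(Q+\frac{\ell}{\Gamma^2}\right).
\end{equation}
The bracket has derivative $-2\V\ell$ and vanishes as $\V\to1$. This proves \req{eq:f1}. Below threshold, $L=\kappa Q/2\V$ is minus the familiar self-energy of a fast charge in its polarization wake~\cite{Echenique}.

\subsection{Second and higher orders}
At order $k\ge2$ there are no logarithms. The induced force of that order is
\begin{equation}\label{eq:orderk}
\kappa\oint_pp^{1-k}\bm\Phi_k(x)\,,
\end{equation}
where $\bm\Phi_k$ is a rational function that does not depend on the medium and has poles only at $x=0$ and $x=1$. For $k=2$, Appendix~\ref{app:kernel} gives
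\begin{equation}\label{eq:Phi2}
\bm\Phi_2(x)=\frac{\bm C_0}{x^2}+\bm\Psi(x)\,,\quad \bm\Psi(x)=\sum_{j=1}^3\frac{\bm C_j}{(x-1)^j}\,,
\end{equation}
with $\bm C_0$ as in \req{eq:C0} and
\begin{equation}\label{eq:Cj}
\begin{gathered}
\bm C_1=\tfrac23\bm W-2A\bm U\,,\quad \bm C_3=\tfrac12A^2\vh\,,\\
\bm C_2=\left(\tfrac34A^2-\tfrac13J\right)\vh-A\bm U\,.
\end{gathered}
\end{equation}
We expand the contour, using $x\to\V$ at infinity, and add the vacuum force:
\begin{equation}\label{eq:f2res}
\bm f_2=\bm f_{\rm LAD}+\kappa\bm\Phi_2(\V)-\kappa\Res_{p=\ell}\frac{\bm\Phi_2(x)}{p}\,.
\end{equation}

All three terms can be expressed through one linear operator. For a function $\chi(\V)$, let
\begin{equation}\label{eq:M}
\begin{split}
\bm M[\chi]&=-\Res_{x=1}\bm\Psi(x)\,\partial_x\chi(\V/x)\\
&=\bm C_1\chi_1-\bm C_2\chi_2+\tfrac12\bm C_3\chi_3\,.
\end{split}
\end{equation}
Here $\chi_j=(-\partial_x)^j\chi(\V/x)|_{x=1}$, which agrees with the definition in \req{eq:psik}. For a constant $\nu$ with $\nu\V<1$, put $\varphi_\nu=\ln[\V/(1-\nu\V)]$. Then $\partial_x\varphi_\nu(\V/x)=-1/(x-\nu\V)$. The residues of $\bm\Psi(x)/(x-\nu\V)$ sum to zero, so
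\begin{equation}\label{eq:Mphi}
\bm M[\varphi_\nu]=-\bm\Psi(\nu\V)\,.
\end{equation}

For $\chi=\operatorname{artanh}\V$ we have $\chi_1=\V\Gamma^2$, $\chi_2=2\V\Gamma^4$ and $\chi_3=6\V\Gamma^4+8\V^3\Gamma^6$. Hence
\begin{equation}
\begin{split}
\bm M[\operatorname{artanh}\V]={}&\left(\tfrac23\V\Gamma^4J+2\V^3\Gamma^6A^2\right)\vh\\
&+\tfrac23\V\Gamma^2\bm W+2\V^3\Gamma^4A\bm U\,,
\end{split}
\end{equation}
which is the standard three-vector form of $\bm f_{\rm LAD}/\kappa$. The operator $\bm M$ was computed from the induced field alone, so this agreement is an independent check of \req{eq:Cj}.

Since $\operatorname{artanh}\V-\varphi_{\nu=1}=-\ln\Gamma\V$, the first two terms of \req{eq:f2res} add up to
\begin{equation}
\kappa\left(\bm C_0/\V^2-\bm M[\ln\Gamma\V]\right).
\end{equation}
Above threshold we use $x$ as the variable near $p=\ell$. Then $p=\ell(\V/x)$, and the last term of \req{eq:f2res} is $\kappa\bm M[\ln\ell]$. Below threshold the pole is at $p=0$, and by \req{eq:Mphi} the last term is
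\begin{equation}
-\kappa\bm\Phi_2(n_0\V)=\kappa\bm M[\varphi_{n_0}]-\frac{\kappa\bm C_0}{n_0^2\V^2}\,.
\end{equation}
In both cases $\bm f_2=\kappa(\bm M[\psi]+\sigma\bm C_0/\V^2)$, with $\psi$ and $\sigma$ given by \req{eq:psi}. This is \req{eq:f2}.

For $k\ge3$ the circle at infinity does not contribute to \req{eq:orderk}, and
\begin{equation}\label{eq:fk}
\bm f_k=-\kappa\Res_{p=\ell}\,p^{1-k}\bm\Phi_k(n\V)\,.
\end{equation}
Above threshold the same change of variable gives
\begin{equation}
\bm f_k=\frac{\kappa}{k-2}\Res_{x=1}\bm\Phi_k(x)\,\partial_x[\ell(\V/x)]^{2-k}\,.
\end{equation}
Each order is thus a medium-independent differential operator acting on a power of $\ell(\V)$.

\section{Conclusions and discussion}
We have extended the covariant Cherenkov friction force of Ref.~\cite{PFR} to accelerated motion in an absorbing dielectric. Equation~(\ref{eq:exact}) places no bound on the acceleration. It needs no short-distance parameter beyond the one already present in the stopping power. For slowly varying motion, the medium first changes the inertia of the charge. At the next order it replaces the rapidity in the LAD force by the function $\psi$ and adds the polarization term $\sigma\bm C_0/\V^2$. The echo term shows that a local force cannot be complete at this order for every superluminal trajectory.

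The results have definite limits. Collisions at impact parameters below $b$ lie outside the macroscopic theory and must be added separately. A trajectory that exactly crosses its own track is excluded, because a local permittivity leaves a singular polarization on that track. The remainder in \req{eq:expansion} is controlled for a fixed medium and a fixed $\bm Z$. We do not claim uniformity as $\V$ approaches $0$, $1/n_0$ or $1$, or as the damping vanishes. Finally, the LAD force is an input to \req{eq:exact}, and we have not shown that the medium removes its runaway solutions.

A natural next step is a uniform description of the passage through threshold, where the coefficients in \req{eq:example} diverge while \req{eq:exact} stays finite. Application to a quark-gluon plasma would also require spatial dispersion.

\appendix

\section{Integration contours and decay of the kernel}\label{app:contours}
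Let $\bar\V=R/s\le\V_+$ be the chord speed and $\bar\lambda=p(n\bar\V-1)$. The exponential in \req{eq:K} is $e^{-\bar\lambda s}$. By \req{eq:ninf}, we can choose $p_0$ so that $\Sigma$ lies in $|p|<p_0$ and, for $|p|\ge p_0$,
\begin{equation}\label{eq:p0}
\frac{|p(n-1)|}{p_0}\le\frac{1-\V_+}{2}\,,\quad \big|[p(n-1)]'\big|\le\frac{1-\V_+}{2}\,.
\end{equation}

\subsection{Chord speed bounded away from zero}
Let $\mathcal C_0$ be the boundary of the rectangle $-p_0\le\re p\le0$, $|\im p|\le p_0$. On its right side, $\re\bar\lambda\ge c\,\omega^2$ by \req{eq:absorb}. On the horizontal sides, $\re\bar\lambda$ increases towards the left by the second bound in \req{eq:p0}. On the left side, $\re\bar\lambda\ge(1-\V_+)p_0/2$ by the first bound. Thus $\re\bar\lambda>0$ on $\mathcal C_0$ except at $p=0$. For $s$ bounded away from zero,
\begin{equation}\label{eq:power}
\begin{split}
\bm K&=O\left(e^{-cs}+\int d\omega\left[\frac{|\omega|}{s}+\frac1{s^2}\right]e^{-c\omega^2s}\right)\\
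&=O(s^{-2})\,.
\end{split}
\end{equation}
The same bound holds for the first derivatives of $G_e$ and $G_m$, and these functions themselves are $O(s^{-3/2})$.

\subsection{Chord speed also bounded away from threshold}
Let $\bar\V$ range over a compact interval $I\subset(0,\V_+]$ that excludes $1/n_0$. Then $\bar\lambda'(0)=n_0\bar\V-1$ has a fixed sign, and $\re\bar\lambda'$ keeps this sign in a small square $|\re p|,|\im p|\le r_0$. Replace the segment $[-ir_0,ir_0]$ of $\mathcal C_0$ by a detour along the boundary of this square, to the right if $n_0\bar\V>1$ and to the left if $n_0\bar\V<1$. Moving horizontally from the imaginary axis in that direction strictly increases $\re\bar\lambda$. By compactness, the new contour $\mathcal C$ satisfies
\begin{equation}\label{eq:gap}
\re\bar\lambda\ge c\quad\text{for } p\in\mathcal C,\ \bar\V\in I\,.
\end{equation}

We next locate the zeros of $\bar\lambda$ outside $\mathcal C$. There are none with $|p|\ge p_0$, by \req{eq:p0}. The only zero in the small square is $p=0$, because $\bar\lambda$ is injective on a convex set where $\re\bar\lambda'\neq0$. The right half-plane is covered by (iii). Above threshold, $p=0$ is inside $\mathcal C$, while $\ell$ is outside because $\bar\lambda(r_0)>0$. Below threshold, $p=0$ is outside and is the only such zero.

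\subsection{Small chord speed}
Choose a contour around $\Sigma$ lying in the open left half-plane. On it $\re\bar\lambda=-\re p+O(\bar\V)\ge c$ for all sufficiently small $\bar\V$. Together with \req{eq:gap}, this gives
\begin{equation}\label{eq:expdecay}
\bm K=O\left[(R^{-1}+R^{-2})e^{-cs}\right]
\end{equation}
uniformly on closed subsets of $0\le\bar\V\le\V_+$ that exclude $1/n_0$. The same bound holds for $G_e$, $G_m$ and their first derivatives. Equations~(\ref{eq:power}) and (\ref{eq:expdecay}) cover all chord speeds. Since $R$ is bounded below at large $s$, they show that $\bm K=O(s^{-2})$ and justify differentiating \req{eq:potential} under the integral.

\section{Average of the induced field}\label{app:ring}
At the field point $\bm z(t)+b\bm e_\perp$, with $\bm e_\perp$ a unit vector orthogonal to $\bm v$, the separation is $\bm R_b=\bm R+b\bm e_\perp$. The tail starts at the retarded delay $s_r=\Gamma b+O(b^2)$. There are three contributions.

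For $s\ge s_0$, the bounds of Appendix~\ref{app:contours} hold uniformly for small $b$, after a slight increase of $\V_+$. By dominated convergence this range contributes $\int_{s_0}^\infty ds\,\bm K+o(1)$.

For $s_r\le s\le s_0$, we have $cs\le R_b\le s$ and $\bm R_b=\bm vs+b\bm e_\perp+O(s^2)$. Equation~(\ref{eq:short}) gives
\begin{equation}
\bm K=-\omega_p^2s\,\frac{\bm vs+b\bm e_\perp}{(\V^2s^2+b^2)^{3/2}}+O(1)\,,
\end{equation}
uniformly in $b$. The bounded part contributes $O(s_0)$, and replacing $s_r$ by $\Gamma b$ costs $O(b)$. The term along $\bm e_\perp$ then averages to zero. The rest integrates to
\begin{equation}
-\frac{\omega_p^2\vh}{\V^2}\left[\operatorname{arsinh}\frac{\V s}{b}-\frac{\V s}{\sqrt{\V^2s^2+b^2}}\right]_{\Gamma b}^{s_0}.
\end{equation}
Since $\operatorname{arsinh}\Gamma\V=\ln[\Gamma(1+\V)]$, this is the first line of \req{eq:ring} up to $o(1)$.

The last contribution comes from differentiating $\Theta(s-R)$. On the cone, \req{eq:ninf} gives $G_e=G_m=-\omega_p^2/2$. From \req{eq:KG} we obtain
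\begin{equation}
-\frac{\omega_p^2}{2}\,\frac{(1-\bm v\cdot\bm v')\bm N-(1-\bm v\cdot\bm N)\bm v'}{1-\bm N\cdot\bm v'}\bigg|_{s_r}.
\end{equation}
Here $\bm N=\bm v+\bm e_\perp/\Gamma+O(b)$ and $\bm v'=\bm v+O(b)$. The expression equals $-\omega_p^2\bm e_\perp/2\Gamma+O(b)$, and its average vanishes as $b\to0$.

\section{Expansion of the kernel}\label{app:kernel}
Write $R=\V s(1-\rho)$ and resolve vectors along and across $\vh$. From $\bm R=\bm vs-\dot{\bm v}s^2/2+\ddot{\bm v}s^3/6+\dots$ we obtain, through second order,
\begin{equation}
\begin{split}
\rho&=\tfrac12As-\left(\tfrac16J+\tfrac18U^2\right)s^2\,,\\
N_\parallel&=1-\tfrac18U^2s^2\,,\\
\bm N_\perp&=-\tfrac12\bm Us+\left(\tfrac16\bm W-\tfrac14A\bm U\right)s^2\,,\\
v'_\parallel/\V&=1-As+\tfrac12Js^2\,,\\
\bm v'_\perp/\V&=-\bm Us+\tfrac12\bm Ws^2\,.
\end{split}
\end{equation}
Let $y=xps$ and
\begin{equation}
g(\rho)=\frac{e^{y\rho}}{1-\rho}=\sum_{k\ge0}g_k\rho^k\,,\quad g_k=\sum_{j=0}^k\frac{y^j}{j!}\,.
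\end{equation}
Then \req{eq:K} is exactly $\bm K=\oint_ps^{-2}e^{-\lambda s}\bm X$, where
\begin{equation}\label{eq:X}
\begin{split}
X_\parallel&=\frac{g'N_\parallel}{x^2}-\frac{yg}{x}\frac{v'_\parallel}{\V}\,,\\
\bm X_\perp&=g'\left[\left(\frac1{x^2}-\frac{v'_\parallel}{\V}\right)\bm N_\perp+N_\parallel\frac{\bm v'_\perp}{\V}\right]-\frac{yg}{x}\frac{\bm v'_\perp}{\V}\,,
\end{split}
\end{equation}
and $g'=dg/d\rho$. The part of $\bm X$ with $k$ time derivatives is $s^k$ times a polynomial in $y$ and $1/x$. With $w=x/\Delta$, the required integrals are
\begin{equation}\label{eq:moments}
\int_0^\infty ds\,s^{k-2}y^je^{-\lambda s}=\frac{(k+j-2)!\;w^j}{(p\Delta)^{k-1}}
\end{equation}
for $k+j\ge2$. This proves the form of \req{eq:orderk} and determines every $\bm\Phi_k$.

The first-order part of $\bm X$ is
\begin{equation}
sA\vh\left[\frac{g_2}{x^2}+\frac{y(1-y)}{2x}\right]+s\bm U\left[\frac yx-\frac{g_1}{2}\left(1+\frac1{x^2}\right)\right].
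\end{equation}
Terms without $y$, integrated from $s_0$, give the factor $-\ln\lambda-\ln s_0-\gamma_E+O(s_0)$. By \req{eq:zero}, only $-\ln\lambda$ survives the contour integral as $s_0\to0$. The other terms give, for $A\vh$ and $\bm U$ respectively,
\begin{equation}
\begin{split}
\frac{2w+w^2}{2x^2}+\frac{w-w^2}{2x}&=\frac1{x\Delta}\,,\\
\frac wx-\frac w2\left(1+\frac1{x^2}\right)&=-\frac{\Delta}{2x}\,.
\end{split}
\end{equation}
This establishes \req{eq:f1int}.

At second order, the operation $p\int_0^\infty ds\,e^{-\lambda s}$ acts as
\begin{equation}
g_k\mapsto\frac1\Delta\sum_{j=0}^kw^j\,,\quad yg_k\mapsto\frac1\Delta\sum_{j=0}^k(j+1)w^{j+1}\,.
\end{equation}
The five coefficients in the second-order part of $\bm X/s^2$, and their images, are
\begin{widetext}
\begin{equation}
\begin{aligned}
J\vh:&\quad -\frac{g_2}{3x^2}+\frac{y(g_1-3)}{6x}
&&\mapsto\quad \frac1{3x^2}-\frac1{3\Delta^2}\,,\\
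A^2\vh:&\quad \frac{3g_3}{4x^2}+\frac{y(2g_1-g_2)}{4x}
&&\mapsto\quad -\frac3{4x^2}+\frac3{4\Delta^2}+\frac1{2\Delta^3}\,,\\
U^2\vh:&\quad -\frac{g_1+2g_2}{8x^2}+\frac{yg_1}{8x}
&&\mapsto\quad \frac3{8x^2}\,,\\
\bm W:&\quad g_1\left(\frac1{6x^2}+\frac13\right)-\frac{y}{2x}
&&\mapsto\quad -\frac1{6x^2}+\frac2{3\Delta}\,,\\
A\bm U:&\quad -\frac{g_1+2g_2}{4}\left(1+\frac1{x^2}\right)+\frac{yg_1}{2x}
&&\mapsto\quad \frac3{4x^2}-\frac2\Delta-\frac1{\Delta^2}\,.
\end{aligned}
\end{equation}
\end{widetext}
Collecting powers of $1/x$ and $1/\Delta$ gives \req{eq:Phi2}.

\section{Remainder estimate and the echo force}\label{app:remainder}
Put $s=T\zeta$ and $R=T\mathcal R(\zeta)$, so that $\mathcal R$ does not depend on $T$. A smooth partition of unity in $\zeta$ divides the integral in \req{eq:exact} into a neighborhood of $\zeta=0$, neighborhoods of the roots of \req{eq:roots}, and the rest. On the rest, the chord speed stays away from $1/n_0$ and $s,R\ge cT$. Its contribution is $O(e^{-cT})$ by \req{eq:expdecay}. So is that of $\bm K_0$ outside the first neighborhood.

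\subsection{Recent past}
Choose the first neighborhood so small that the chord speed stays in an interval $I$ for which \req{eq:gap} holds. The chord velocity
\begin{equation}
\bar{\bm v}(r)=\frac{\bm R(r)}{r}=\int_0^1d\alpha\,\bm v(-\alpha r)
\end{equation}
has $k$th derivative $O(T^{-k})$ there, as does $\bm v(-r)$. Let $\bm K(s,r)$ be \req{eq:K} evaluated with $\bm R=s\bar{\bm v}(r)$ and $\bm v'=\bm v(-r)$. Then $\bm K(s,s)=\bm K(s)$ and $\bm K(s,0)=\bm K_0(s)$. For $0\le r\le s$,
\begin{equation}\label{eq:taylor}
\partial_r^k\bm K(s,r)=O\left[T^{-k}s^{-1}(1+s)^ke^{-cs}\right].
\end{equation}
For $s\ge1$ this follows from \req{eq:gap}, since each derivative brings down at most one power of $s$. For $s\le1$ it holds because $G_m$ and $G_e-h/R$ are entire and $h(0)=0$. These facts make $s\bm K$ a smooth function of $(s,\bar{\bm v},\bm v')$ up to $s=0$.

Apply Taylor's theorem in $r$ through order $k$ and set $r=s$. The Taylor terms are those of Appendix~\ref{app:kernel}. By \req{eq:taylor}, the remainder is $O[T^{-k-1}s^k(1+s)^{k+1}e^{-cs}]$, and its integral is $O(T^{-k-1})$. Removing the partition function from the Taylor terms costs an exponentially small error. If \req{eq:roots} has no roots, this proves the expansion to every order.

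\subsection{Neighborhood of a root}
Use the contour $\mathcal C_0$ and fix a small $r_0>0$. The part with $|p|\ge r_0$ is exponentially small in $T$. On the remaining segment put $p=P/T$. The contribution to the force becomes
\begin{equation}\label{eq:echoint}
\frac{\kappa}{T^2}\int_{-ir_0T}^{ir_0T}\frac{dP}{2\pi i}\,\bm I\big(P,n(P/T)\big)\,,
\end{equation}
where
\begin{equation}
\bm I(P,\nu)=\int d\zeta\,e^{P(\zeta-\nu\mathcal R)}\left[\bm a_0(\zeta,\nu)+P\bm a_1(\zeta,\nu)\right].
\end{equation}
The amplitudes $\bm a_0$ and $\bm a_1$ are read off from \req{eq:K} and include the partition function. They are smooth and compactly supported in $\zeta$, analytic in $\nu$ near $n_0$, and independent of $T$.

The root is simple, so we can choose the support and $r_0$ small enough that $|1-\nu\mathcal R'|\ge c$ for all $\nu$ on the segment from $n_0$ to $n(P/T)$. On this segment $\re(P\nu)\ge0$ by \req{eq:absorb}, so the exponential has modulus at most one. Repeated integration by parts in $\zeta$ shows that $\bm I$ and $\partial_\nu\bm I$ decay faster than any power of $|P|$, uniformly in $T$.

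Since $n(P/T)-n_0=O(|P|/T)$, replacing $n$ by $n_0$ changes \req{eq:echoint} by $O(T^{-3})$. The $P$ integral can then be extended to the whole imaginary axis with a smaller error. By Fourier inversion, the result is the force generated near the root by the kernels $G_m=n_0^2G_e=\delta(s-n_0R)/R$. Their potentials are
\begin{equation}
\phi=\frac{q}{4\pi n_0^2R\,|1-n_0\bm N\cdot\bm v'|}\,,\quad \bm{\mathcal A}=n_0^2\bm v'\phi\,.
\end{equation}
These are the Li\'enard-Wiechert potentials for light speed $1/n_0$ and permittivity $n_0^2$, multiplied by the sign of $1-n_0\bm N\cdot\bm v'$. The standard expressions for their fields~\cite{Jackson} give \req{eq:echo}. This completes the proof of \req{eq:expansion}.

\end{document}
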